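\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{Integral bases for multiarrangements by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Wang, and Yoshinaga found bases, written as integrals, for two
families of free multiarrangements of the monomial reflection groups and for
three lines in the plane. We prove all of these basis theorems by one short
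argument. The main step, linear independence, was originally obtained case by
case from the leading monomials of Saito determinants. Here it follows from
the observation that a linear relation would produce a polynomial in one
variable with more zeros than its degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S=\C[x_1,\dots,x_\ell]$ be the coordinate ring of $V=\C^\ell$, and let
$\Der_S$ be the free $S$-module on the partial derivatives
$\partial_1,\dots,\partial_\ell$. A multiarrangement $(\A,\mu)$ consists of
finitely many linear hyperplanes $H=\{\alpha_H=0\}$ of $V$, each carrying a
multiplicity $\mu(H)\in\Z_{\geq0}$. We specify it by the polynomial
$Q=\prod_{H\in\A}\alpha_H^{\mu(H)}$, and we write its module of derivations as
\[
D(Q)=\{\delta\in\Der_S\mid
\delta\alpha_H\in\alpha_H^{\mu(H)}S\mbox{ for all }H\in\A\}.
\]
A vector field has degree $n$ if its coefficients are homogeneous of degree
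$n$. When $D(Q)$ has a homogeneous basis, the multiarrangement is called free,
and the degrees of the basis are its exponents.

The only general fact about multiarrangements that we need is the criterion of
Saito \cite{sai} and Ziegler \cite[Theorem 8]{zie}. We recall its standard
proof.

\begin{proposition}
\label{prop:saito}
If $\delta_1,\dots,\delta_\ell\in D(Q)$ are homogeneous and $S$-linearly
independent, and their degrees add up to $\deg Q$, then they are a basis of
$D(Q)$.
\end{proposition}

\begin{proof}
The coefficient determinant of any $\ell$ elements of $D(Q)$ is divisible by
each $\alpha_H^{\mu(H)}$ (take $\alpha_H$ as a coordinate), hence by $Q$. For
$\delta_1,\dots,\delta_\ell$ it is nonzero of degree $\deg Q$, so it is a
constant multiple of $Q$. Cramer's rule now expresses any element of $D(Q)$
through the $\delta_i$ with polynomial coefficients.
\end{proof}

Terao \cite{ter} showed that Coxeter arrangements with constant multiplicity
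are free. Hoge, Mano, R\"ohrle, and Stump \cite{hmrs} extended this to complex
reflection groups. For the monomial groups $G(r,p,\ell)$ they obtained two
free families, with odd and with even multiplicity along the hyperplanes
$x_i=\zeta x_j$, $\zeta^r=1$.

Integral formulas entered the subject through the work of Felder and Veselov
\cite{fv} and of Bandlow and Musiker \cite{bm} on quasi-invariants. Feigin
noticed that they give a basis for the braid arrangement with constant odd
multiplicity (see \cite{sy}). Feigin, Wang, and Yoshinaga \cite{fwy} then
constructed integral bases for both families of \cite{hmrs}, and also for
three lines, where a different basis had been found by Wakamiko \cite{wak}.
Their construction has since been extended to Catalan arrangements of type $B$
\cite{kaw}. Multiarrangements of monomial groups also occur in the recent
preprint \cite[\S 6]{dot}, whose arguments we have not been able to compare
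with ours.

The aim of this note is to simplify the proof of the basis theorems of
\cite{fwy}. The substantial part of that proof is linear independence. It is
established by finding the leading monomial of every entry of the Saito matrix
and showing that one term of the determinant dominates the others. This is
done separately for each family, and it relies on the non-vanishing of a beta
integral, which is proved by induction.

We avoid all of these computations by looking at the antiderivative itself.
The vector fields in question have the form $\sum_jF(x_j)\partial_j$, where
$F'(t)$ vanishes to high order at the points $t=\zeta x_j$. If such a vector
field is zero, then $F$ vanishes at these points to one order more, and this
exceeds what the degree of $F$ allows. The count does not depend on the parity
of the multiplicity, nor on the orders of vanishing being equal. Thus a single
theorem covers all the bases of \cite{fwy} mentioned above.

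The vector fields, and the computation of their orders of vanishing in
Proposition \ref{prop:order}, are taken from \cite{fwy}. Counting zeros with
multiplicity is the classical uniqueness argument for Hermite interpolation.
Our contribution is its use in Lemma \ref{lem:zeros} and the uniform treatment
that results. No statement of \cite{fwy} or \cite{hmrs} is assumed.

The whole proof is contained in \S\ref{sec:main}. In \S\ref{sec:special}, we
substitute parameters to recover the theorems of \cite{fwy}, which we quote
with the numbering of the arXiv version.

\section{Integral bases}
\label{sec:main}

\subsection{The vector fields}

Fix $r\geq1$, and let $C_r$ be the group of $r$-th roots of unity. Put
$L=\C[x_1^{\pm1},\dots,x_\ell^{\pm1}]$.

\begin{definition}
Let $f(t)=\sum_nf_nt^{rn}$ be a Laurent polynomial in $t^r$ with coefficients
$f_n\in S$. If $r=1$, we require $f$ to be a polynomial in $t$. Set
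\[
F(t)=\int^tf\,dt:=\sum_n\frac{f_n}{rn+1}\,t^{rn+1},
\qquad
\theta[f]:=\sum_{j=1}^\ell F(x_j)\,\partial_j .
\]
\end{definition}

The vector field $\theta[f]$ has coefficients in $L$ and depends $S$-linearly
on $f$. We have $F'=f$, and $F(\zeta t)=\zeta F(t)$ for $\zeta\in C_r$. Hence
\begin{equation}
\label{eq:value}
\theta[f](\zeta x_j)=F(\zeta x_j)\qquad(\zeta\in C_r,\ 1\leq j\leq\ell).
\end{equation}

Let $a_1,\dots,a_\ell\in\Z_{\geq0}$ and $b\in\Z$, with $b\geq0$ if $r=1$. We
write $|a|=\sum_ia_i$ and
\[
w(t)=t^{rb}\prod_{i=1}^\ell(t^r-x_i^r)^{a_i}.
\]
Then $\theta[w]$ is homogeneous of degree $d:=r(|a|+b)+1$.

\begin{proposition}
\label{prop:order}
For $i\neq j$ and $\zeta\in C_r$, we have
\[
\theta[w]x_j\in x_j^{r(a_j+b)+1}S,
\qquad
\theta[w](x_i-\zeta x_j)\in(x_i-\zeta x_j)^{a_i+a_j+1}L .
\]
\end{proposition}

\begin{proof}
Every monomial of $w$ has degree at least $r(a_j+b)$ in the pair $(t,x_j)$,
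and nonnegative exponents in the other variables. Integrating and setting
$t=x_j$ gives the first assertion.

For the second, put $z=\zeta x_j$ and $\alpha=x_i-z$, and write
$w=(t-x_i)^{a_i}(t-z)^{a_j}g(t)$ with $g\in S[t,t^{-1}]$. Near a point of
$\{\alpha=0\}$ with no zero coordinate, the segment from $z$ to $x_i$ avoids
$0$. There \eqref{eq:value} and the substitution $t=z+s\alpha$ give
\[
\theta[w]\alpha=\int_z^{x_i}w\,dt
=\alpha^{a_i+a_j+1}\int_0^1(s-1)^{a_i}s^{a_j}g(z+s\alpha)\,ds .
\]
The last integral is holomorphic near that point, so $\alpha^{a_i+a_j+1}$
divides the Laurent polynomial $\theta[w]\alpha$.
\end{proof}

\subsection{Counting zeros}

The next lemma replaces all the determinant computations.

\begin{lemma}
\label{lem:zeros}
Let $p\in S[t^r]$ have degree less than $r\ell$ in $t$. If $\theta[pw]=0$,
then $p=0$.
\end{lemma}

\begin{proof}
We can write $F=\int^tpw\,dt$ as $t^{rb+1}G(t)$, where $G\in S[t]$ has degree
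less than $r(|a|+\ell)$. Consider the $r\ell$ distinct nonzero elements
$\zeta x_j$ of the field $\C(x_1,\dots,x_\ell)$. At $t=\zeta x_j$, the
function $F$ vanishes by \eqref{eq:value}, and $F'=pw$ vanishes to order at
least $a_j$. So $F$, and with it $G$, vanishes there to order at least
$a_j+1$. This gives $G$ at least $r(|a|+\ell)$ zeros, counted with
multiplicity. Hence $G=0$, and $pw=F'=0$.
\end{proof}

\subsection{The basis theorem}

Choose integers $c_1,\dots,c_\ell$ such that
\[
0\leq c_i\leq r\quad\mbox{and}\quad m_i:=r(a_i+b)+1+c_i\geq0 .
\]
Put $|c|=\sum_ic_i$ and $\lambda_i(t)=\prod_{j\neq i}(t^r-x_j^r)$. For
$e=1,2$, let
\[
Q_e=\prod_{i=1}^\ell x_i^{m_i}\cdot
\prod_{1\leq i<j\leq\ell}(x_i^r-x_j^r)^{a_i+a_j+e}.
\]

\begin{theorem}
\label{thm:main}
Both $Q_1$ and $Q_2$ define free multiarrangements.
\begin{itemize}
\item[(1)]
The vector fields
\[
x_1^{c_1}\cdots x_\ell^{c_\ell}\,\theta[w],\quad
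\theta[t^rw],\quad\dots,\quad\theta[t^{r(\ell-1)}w]
\]
are a basis of $D(Q_1)$, of degrees $d+|c|,\ d+r,\ \dots,\ d+r(\ell-1)$.
\item[(2)]
The vector fields
\[
x_i^{c_i}\,\theta[\lambda_iw]\qquad(1\leq i\leq\ell)
\]
are a basis of $D(Q_2)$, of degrees $d+r(\ell-1)+c_i$.
\end{itemize}
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:saito} for both lists at
once.

\emph{Membership.}
Multiplying $w$ by $t^{ru}$ raises $b$ by $u$, and multiplying it by
$\lambda_i$ raises every $a_j$ with $j\neq i$ by one. So Proposition
\ref{prop:order} applies to each integrand. Let $\delta$ be one of the listed
fields. For every $j$, either $\delta$ carries the factor $x_j^{c_j}$, or
$a_j+b$ has been raised. As $c_j\leq r$, in both cases
$\delta x_j\in x_j^{m_j}S\subset S$. In (2), moreover, the sum of any two of
$a_1,\dots,a_\ell$ has been raised by at least one. Thus, for
$\alpha=x_i-\zeta x_j$ with $i\neq j$,
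\[
\delta\alpha\in S\cap\alpha^{a_i+a_j+e}L=\alpha^{a_i+a_j+e}S .
\]
Therefore $\delta\in D(Q_e)$.

\emph{Independence.}
The polynomials $1,t^r,\dots,t^{r(\ell-1)}$ are independent over $S$. So are
$\lambda_1,\dots,\lambda_\ell$, because $\lambda_i(x_j)\neq0$ exactly when
$i=j$. All of them have degree less than $r\ell$, and by Lemma \ref{lem:zeros}
the $S$-linear map $p\mapsto\theta[pw]$ is injective on their span. The
monomial factors do not affect independence.

\emph{Degrees.}
We have
\[
\deg Q_e=\sum_im_i+r(\ell-1)|a|+er\binom{\ell}{2}
=\ell d+|c|+er\binom{\ell}{2},
\]
which is the sum of the listed degrees.
\end{proof}

\begin{example}
Let $r=\ell=2$, $(a_1,a_2)=(1,0)$ and $b=c_1=c_2=0$, so that $w=t^2-x_1^2$.
The basis in (1) is
\[
\begin{split}
\theta[w]&=-\tfrac23x_1^3\,\partial_1
+\left(\tfrac13x_2^3-x_1^2x_2\right)\partial_2,\\
\theta[t^2w]&=-\tfrac2{15}x_1^5\,\partial_1
+\left(\tfrac15x_2^5-\tfrac13x_1^2x_2^3\right)\partial_2 .
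\end{split}
\]
Its determinant is $-\frac2{15}x_1^3x_2(x_1^2-x_2^2)^2=-\frac2{15}Q_1$.
\end{example}

\section{Special cases}
\label{sec:special}

\subsection{Reflection multiarrangements of monomial groups}

Let $r,\ell\geq2$, $m\geq0$ and $k\geq-m-1$ be integers. Let
$\overline{m}_1,\dots,\overline{m}_\ell\in\{0,\dots,r-1\}$ satisfy
$m_i:=r(m+k)+1+\overline{m}_i\geq0$. With
$\lambda(t)=\prod_{i=1}^\ell(t^r-x_i^r)$, the vector fields of
\cite[\S 3]{fwy} are
\[
\eta_u^m=\theta[t^{ru}\lambda^m],
\qquad
\sigma_i^m=\theta[t^{r(k+1)}\lambda^{m-1}\lambda_i]\quad(m\geq1).
\]

\begin{corollary}[{\cite[Theorems 3.4 and 3.5]{fwy}}]
\label{cor:monomial}
With this notation, the following hold.
\begin{itemize}
\item[(1)]
The multiarrangement $\prod_ix_i^{m_i}\prod_{i<j}(x_i^r-x_j^r)^{2m+1}$ is free
with basis
\[
x_1^{\overline{m}_1}\cdots x_\ell^{\overline{m}_\ell}\,\eta_k^m,\quad
\eta_{k+1}^m,\quad\dots,\quad\eta_{k+\ell-1}^m .
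\]
Its exponents are $d+\sum_i\overline{m}_i,\ d+r,\ \dots,\ d+r(\ell-1)$, where
$d=r(m\ell+k)+1$.
\item[(2)]
For $m\geq1$, the multiarrangement
$\prod_ix_i^{m_i}\prod_{i<j}(x_i^r-x_j^r)^{2m}$ is free with basis
\[
x_1^{\overline{m}_1}\sigma_1^m,\quad\dots,\quad
x_\ell^{\overline{m}_\ell}\sigma_\ell^m .
\]
Its exponents are $mr(\ell-1)+m_i$ $(1\leq i\leq\ell)$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $c_i=\overline{m}_i$. Apply Theorem \ref{thm:main} (1) to
$w=t^{rk}\lambda^m$, and Theorem \ref{thm:main} (2) to
$w=t^{r(k+1)}\lambda^{m-1}$. In both cases $a_i+b=m+k$, so the two definitions
of $m_i$ agree.
\end{proof}

For $m=0$, the multiarrangement in (2) has the obvious basis
$x_i^{m_i}\partial_i$. Together with this case, the corollary also reproves
the freeness and the exponents in \cite[Theorem 4.1]{hmrs}.

\subsection{Three lines}

Now take $r=1$ and $\ell=2$. Let $n_1,n_2,n_3$ be positive integers, each
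smaller than the sum of the other two. This includes the range
$0<n_1,n_2\leq n_3\leq n_1+n_2-1$ treated in \cite{fwy}. Choose $e\in\{1,2\}$
with $e\equiv n_1+n_2+n_3\pmod2$, and put
\[
(a_1,a_2,b)=\left(\frac{n_1-n_2+n_3-e}{2},\ \frac{-n_1+n_2+n_3-e}{2},\
\frac{n_1+n_2-n_3-e}{2}\right).
\]
These are nonnegative integers. Let $w=t^b(t-x_1)^{a_1}(t-x_2)^{a_2}$.

\begin{corollary}[{\cite[Theorem 2.3]{fwy}}]
The module $D\bigl(x_1^{n_1}x_2^{n_2}(x_1-x_2)^{n_3}\bigr)$ has the basis
$\theta[w]$, $\theta[tw]$ if $e=1$, and the basis $x_1\theta[(t-x_2)w]$,
$x_2\theta[(t-x_1)w]$ if $e=2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $c_1=c_2=e-1$. Then $m_i=a_i+b+e=n_i$ for
$i=1,2$, and $a_1+a_2+e=n_3$.
\end{proof}

\subsection{Braid multiarrangements}

For $r=1$, any $\ell$, and $c_1=\dots=c_\ell=0$, Theorem \ref{thm:main} (1) is
\cite[Proposition 2.7]{fwy}. The same count also gives the basis found in
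\cite{fwy} for the following multiarrangement, whose freeness is due to Abe,
Nuida, and Numata \cite{ann}.

\begin{proposition}[{\cite[Proposition 2.8]{fwy}}]
Let $r=1$, $w=\prod_i(t-x_i)^{a_i}$ and $E=\sum_i\partial_i$. Then
$E,\theta[w],\dots,\theta[t^{\ell-2}w]$ are a basis of $D(Q)$ for
$Q=\prod_{i<j}(x_i-x_j)^{a_i+a_j+1}$.
\end{proposition}

\begin{proof}
These fields lie in $D(Q)$ by Proposition \ref{prop:order} and the equality
$E(x_i-x_j)=0$. Their degrees add up to $(\ell-1)|a|+\binom{\ell}{2}=\deg Q$.
Suppose $gE+\theta[pw]=0$, where $g\in S$ and $p\in S[t]$ has degree at most
$\ell-2$. Then $g+\int^tpw\,dt$ has degree less than $|a|+\ell$ and vanishes
to order at least $a_j+1$ at each $x_j$. So it is zero, which forces $p=0$ and
$g=0$. Proposition \ref{prop:saito} completes the proof.
\end{proof}

\end{document}
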